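\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathfrak E^T_\Sigma}
\newcommand{\Lk}{\mathfrak L}

\title{Canonical form of the eikonal algebra of a metric graph with arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eikonals of $N$ controlled boundary vertices of a compact metric graph generate a $C^*$-algebra. Belishev and Kaplun reduced it to a finite direct sum of algebras of matrix functions on segments. Their reduction uses a finiteness property which may fail for incommensurable edge lengths. We obtain a canonical form for arbitrary lengths. At all times, with at most $N$ exceptions, the algebra is a direct sum of finitely many such blocks and at most $N$ irreducible blocks that are not of type~I. Before the reachable sets saturate, the new blocks are described by crossed products with boundary conditions on finitely many orbits. We also prove that the spectrum of an eikonal has no lacunae.
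\end{abstract}

\section{Introduction}

\subsection{About the work}

In the algebraic version of the boundary control method, an unknown space is recovered from an algebra determined by boundary data. For a metric graph this is the eikonal algebra, introduced by Belishev and Wada \cite{BW}. Belishev and Kaplun found its canonical form \cite{BK} and related it to the geometry of the graph \cite{BK2}. Recently Kaplun \cite{K} used the algebra in the reconstruction of graphs with commensurable edge lengths.

The canonical form of \cite{BK} rests on the assertion \cite[\S2.4]{BK} that certain equivalence classes on the trajectories of impulses, called lattices, are finite. This is true for commensurable lengths. In general it can fail at large times, and so can the conclusion of \cite[Theorem~2]{BK}; we give an example at the end. Our subject is the canonical form without this finiteness.

\subsection{Eikonal algebra}

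Let $\Omega$ be a compact connected metric graph of total length $|\Omega|$, let $\Gamma$ be its set of vertices of valence one, and let $\Sigma\subset\Gamma$ have $N\ge1$ elements. Waves solve $u_{tt}=\Delta u$ with zero initial data, Kirchhoff conditions at the interior vertices, and $u=f$ on $\Gamma$. The reachable set $\mathscr U^s_\gamma\subset\mathscr H=L_2(\Omega)$ consists of the waves produced at time $s$ by $L_2$-controls acting only at $\gamma$. Let $P^s_\gamma$ project onto its closure. As in \cite[Convention~2]{BK}, we use shifted eikonals:
\[
E^T_\gamma=\int_0^T(s+1)\,dP^s_\gamma,\qquad \E=\vee\{E^T_\gamma\mid\gamma\in\Sigma\},
\]
where $\vee$ denotes the generated $C^*$-algebra. Scalars are real; notions such as type~I refer to complexifications. A \emph{standard algebra} $\dot C([0,\zeta];\mathbb M^\varkappa)$ consists of all continuous matrix functions whose values at $0$ and $\zeta$ lie in two prescribed $C^*$-subalgebras of $\mathbb M^\varkappa$.

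\subsection{Results and comments}

Theorem~\ref{t1} attaches to each $\gamma$ an explicit \emph{saturation time} $S_\gamma\le|\Omega|$. The nonzero spectrum of $E^T_\gamma$ is simple, absolutely continuous, and equal to $[1,1+\min(T,S_\gamma)]$. This answers the question on lacunae raised in \cite[Remark~1]{BK} and \cite{BK2}. For commensurable lengths the answer also follows from \cite[\S3.2]{K}.

The main result is Theorem~\ref{t2}. For every graph, and for all $T$ with at most $N$ exceptions,
\begin{equation}\label{main}
\E\cong\bigoplus_{l=1}^{\mathcal L}\dot C([0,\zeta_l];\mathbb M^{\varkappa_l})\ \oplus\ \bigoplus_{j=1}^{\nu}\mathfrak A_j,
\qquad \mathcal L<\infty,\quad \nu\le N.
\end{equation}
The standard blocks have generators of the same form as in \cite{BK}. Each $\mathfrak A_j$ acts irreducibly on a subspace of $\mathscr H$ and is not of type~I. For $T<\min S_\gamma$ it has a model built from a dense group of isometries of the line. For $T\ge\max S_\gamma$ there is exactly one summand. We do not obtain a finite decomposition at the exceptional times.

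Several tools are adapted from elsewhere. Triangular factorization of positive invertible Wiener--Hopf operators is due to Bessonov \cite{B}. We need a more explicit factor, and obtain it by a decay argument for inverses of band matrices as in \cite{DMS}. Formula \eqref{lev} is a version of the Szeg\H o recursion. The partition in \S\ref{part} resembles Imanishi's theorem for finite systems of isometries \cite{GLP}, although our system may have infinitely many generators. Lemma~\ref{edge} uses the usual F\o lner count behind the Ore condition. Lemma~\ref{local} is in the spirit of the spectral theorem for bimodules \cite{MS}, and the covering in Lemma~\ref{irr} was suggested by \cite{MM}.

\section{Waves on graph}

\subsection{Germs and step operators}

A \emph{germ} is a point together with a direction leading from it. A point $t\in\R$ has two germs, ordered by $t^-<t^+$. Place the intervals under consideration, including the edges of $\Omega$, disjointly in $\R$. A \emph{step operator} in $L_2$ is a finite sum
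\[
a\varphi=\sum_g a_g\cdot(\varphi\circ g),
\]
where the $g$ are isometries of $\R$ and the $a_g$ are compactly supported step functions. Its matrix, indexed by germs, is $a(\tilde x,g\tilde x)=a_g(\tilde x)$, a one-sided limit. We say that these entries lie on the \emph{line} $y=gx$.

Let $\mathfrak R$ be the norm closure of the step operators. For a free action of a discrete amenable group on a locally compact space, a representation of the crossed product is faithful if it is faithful on functions \cite{AS}. The isometry group is solvable and acts freely on germs. Hence passing to matrices is a faithful representation of $\mathfrak R$ in $\ell_2(\text{germs})$.

Let $a[x,y]$ be the submatrix formed by the germs at $x$ and $y$. For points of intervals it has size at most $2\times2$, and its two diagonals belong to the two lines through $(x,y)$. Approximation by step operators gives
\begin{equation}\label{small}
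a[x,y]=0\quad\Longrightarrow\quad\|\chi_O\,a\,\chi_{O'}\|\to0
\end{equation}
as the neighborhoods $O\ni x$, $O'\ni y$ shrink. Here $\chi$ denotes an indicator.

The completion $\mathfrak W\subset\mathfrak R$ of the step operators in the norm $\sum_g(\sup|a_g|+\operatorname{Var}a_g)$ is a Banach $*$-algebra. Every coefficient of an element of $\mathfrak W$ is the sum of its jumps.

\subsection{Impulses}

Let $\mathscr K$ be the $\ell_2$-space on the germs of $\Omega$. A basis vector is a unit impulse leaving its point in its direction. Let $J$ act on the germs at a point of valence $\mu\ge2$ by the matrix $(2/\mu-\delta_{ik})$, and by $-1$ on $\Gamma$. Impulses move with unit speed, and $J$ converts arriving impulses into departing ones \cite[\S2.2]{BK}. This defines a group of orthogonal operators $U(t)$ in $\mathscr K$, with $JU(t)J=U(-t)$.

Fix $\gamma$, let $e$ be the germ at $\gamma$, and put $\xi(t)=U(t)e$. Let $W\varphi$ be the wave at time $s$ produced by the control $\varphi(s-\cdot)$; it does not depend on $s$ if $\operatorname{supp}\varphi\subset[0,s]$. Then $\mathscr U^s_\gamma=WL_2(0,s)$. By \cite[(2.9)]{BK}, $W$ is a step operator on $L_2(0,s)$. Its columns at $t^+$ and $t^-$ are $\xi(t)$ and $J\xi(t)=-\xi(-t)$.

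Let $\Lambda\cong\mathbb Z^d$ be the subgroup of $\R$ generated by the edge lengths. The measure $k=\sum_{\lambda\in\Lambda}k_\lambda\delta_\lambda$, with $k_\lambda=\langle\xi(\lambda),e\rangle$, is even and has locally finite support. The form $(k*\varphi,\varphi)$ is nonnegative on compactly supported functions, since its matrix is a Gram matrix. Extending $\varphi\in L_2(0,s)$ oddly, we have
\begin{equation}\label{gram}
\|W\varphi\|^2=\tfrac12(k*\varphi,\varphi),\qquad \|k*\varphi\|_{L_2(-R,R)}\le C_R\|W\varphi\|.
\end{equation}
The second relation is the Cauchy--Schwarz inequality for this form.

\subsection{Saturation time}

Identify $\delta_\lambda$ with the monomial $z^\lambda$ of the Laurent polynomial ring $\R[\Lambda]$. The \emph{width} of a polynomial is the difference between its largest and smallest exponents. Let $\mathsf Q$ be the orthogonal scattering matrix on directed edges, and let $\mathsf Z=\operatorname{diag}(z^{\text{length}})$. Then
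\[
m=\tfrac12+\sum_{\lambda>0}k_\lambda z^\lambda=\tfrac12\bigl\langle(I+\mathsf{QZ})(I-\mathsf{QZ})^{-1}e,e\bigr\rangle .
\]
Write $m=p/q$ with coprime $p,q\in\R[\Lambda]$, and define $S=S_\gamma$ as half the width of $q$. Since $q$ divides $\det(I-\mathsf{QZ})$, we have $S\le|\Omega|$.

\begin{lemma}\label{sat}
For $s<S$ the operator $W$ is bounded below on $L_2(0,s)$. For $s\ge S$ we have $\mathscr U^s_\gamma=\mathscr U^S_\gamma$. Every $\xi(t)$ is a linear combination of the $\xi(s)$ with $|s|\le S$.
\end{lemma}

\begin{proof}
On unitary characters of $\Lambda$ the matrix $\mathsf{QZ}$ is unitary, so $m$ is purely imaginary there. Thus $m(z^{-1})=-m(z)$ as rational functions. The measure $k$ is the sum of the series $m$ and its reflection, whence $q*k=p-p=0$. It follows that $\sum q_\lambda\xi(t+\lambda)=0$ for all $t$. Long division by $q$ from both ends now gives the last assertion. It also writes a compactly supported odd function as $\varphi=\varphi_0+q*\vartheta$, with $\operatorname{supp}\varphi_0\subset[-S,S]$. By \eqref{gram}, $\varphi$ and the odd part of $\varphi_0$ produce the same wave. This is the second assertion.

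Let $0<\varepsilon<S-s$. The ideal $(p,q)$ contains a polynomial $u=ap+bq\ne0$ with exponents in $[-\varepsilon,\varepsilon]$. Indeed, if the ideal is proper, the quotient ring has Krull dimension at most $d-2$. The monomials of word length at most $n$ therefore span a space of dimension $O(n^{d-2})$ in it. But at least $cn^{d-1}$ of their exponents lie in one interval of length $\varepsilon$. A linear dependence, multiplied by a monomial, gives $u$.

Let $\varphi$ be odd and supported in $[-s,s]$. Then $m*\varphi=\eta+\psi$, where $\eta$ is supported in $[-s,s]$ and $\psi=\chi_{(s,\infty)}(k*\varphi)$. The function $\omega=q*\psi=p*\varphi-q*\eta$ is supported in a fixed interval, so $\|\omega\|\le C\|W\varphi\|$ by \eqref{gram}. Next,
\[
u*\varphi=a*\omega+q*\vartheta,\qquad\vartheta=a*\eta+b*\varphi .
\]
The left side vanishes outside $[-S,S]$. Division from both ends recovers $\vartheta$ from the values of $q*\vartheta$ outside $[-S,S]$ in a bounded number of steps. Hence $\|\vartheta\|\le C\|\omega\|$ and $\|u*\varphi\|\le C\|W\varphi\|$. Finally, division by $u$ gives $\|\varphi\|\le C\|u*\varphi\|$.
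\end{proof}

\section{Eikonals}

\subsection{Orthogonalization}

\begin{theorem}\label{t1}
There is an isometry $B_\gamma\colon L_2(0,S_\gamma)\to\mathscr H$, of class $\mathfrak W$ on every $(0,s)$ with $s<S_\gamma$, such that $P^t_\gamma=B_\gamma\chi_{(0,t)}B^*_\gamma$ for all $t$. Thus the restriction of $E^T_\gamma$ to its range is unitarily equivalent to multiplication by $t+1$ in $L_2(0,\min(T,S_\gamma))$. Moreover,
\[
\max_{x\in\Omega}\operatorname{dist}(\gamma,x)\le S_\gamma\le|\Omega|.
\]
\end{theorem}

\begin{proof}
For $s<S$ the step operator $K=W^*W$ is positive and invertible in $L_2(0,s)$. Let $K_{\tilde t}$ be the compression of its matrix to the germs not exceeding $\tilde t$. For $c=\|K\|^{-1}$, consider the matrix $A_0$ with columns
\[
K_{\tilde t}^{-1}\delta_{\tilde t}=c\sum_{n\ge0}(I-cK_{\tilde t})^n\delta_{\tilde t}.
\]
The $n$th terms form the matrix of a step operator. It involves isometries $g\colon t\mapsto\pm t+\lambda$ with $\lambda$ of word length $O(n)$. Its jumps come from those of $K$ and from the conditions $g\tilde t\le\tilde t$. Thus the numbers of lines and jumps grow polynomially in $n$, while the entries decay exponentially. Hence $A_0\in\mathfrak W$.

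The diagonal of $A_0$ lies between two positive constants, so $A=A_0(\operatorname{diag}A_0)^{-1/2}$ belongs to $\mathfrak W$. It is upper triangular, and $A^*KA=I$. The part of $\mathfrak R$ acting in $L_2(0,s)$ has the faithful finite trace $\int_0^s a(t^+,t^+)\,dt$. Therefore the isometry $K^{1/2}A$ is unitary and $A$ is invertible. The construction is consistent for different $s$, and $B_\gamma=WA$ maps $L_2(0,s)$ isometrically onto $\mathscr U^s_\gamma$. Lemma~\ref{sat} covers $t\ge S$.

The lower bound for $S_\gamma$ holds because waves have unit speed and the first impulse reaches every point with positive amplitude.
\end{proof}

\subsection{Reflection coefficients}

Let $\beta(\tilde t)\in\mathscr K$ be the columns of $B_\gamma$, and let $\mathscr K(I)$ be the closed span of the $\xi(t)$, $t\in I$. Put $\Pi(t)=\mathscr K[-t,t]\ominus\mathscr K(-t,t)$ for $0\le t\le S$. For $0<t<S$ this plane has the orthonormal basis $\beta(t^-),\beta(t^+)$. Invertibility of $A$ and Lemma~\ref{sat} give $\mathscr K[-t,t]=\bigoplus_{s\le\min(t,S)}\Pi(s)$. Since $U(r)\mathscr K(I)=\mathscr K(I+r)$, we get
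\begin{equation}\label{speed}
U(r)\Pi(t)\subset\bigoplus_{|s-t|\le|r|}\Pi(s).
\end{equation}

The involution $J$ preserves $\Pi(t)$ and exchanges the columns of $W$ at $t^\pm$. For $0<t<S$ its matrix in the above basis is therefore
\[
J_t=\begin{pmatrix}\rho&\sigma\\ \sigma&-\rho\end{pmatrix},\qquad\rho=\rho(t),\quad\sigma=\sqrt{1-\rho^2}>0.
\]
Comparing coefficients in $\sigma\beta(t^+)=J\beta(t^-)-\rho\beta(t^-)$ gives $A(t^-,t^+)=-\rho A(t^-,t^-)/\sigma$, and $A(t^-,t^-)\ge1$. These entries lie on different lines for different $t$. Hence $\sum_{t\le s}|\rho(t)|<\infty$ for $s<S$.

Put $\eta(u)=\beta(u^+)-J\beta(u^-)\in\Pi(u)$, so that $\|\eta(u)\|\le2|\rho(u)|$. Then
\begin{equation}\label{lev}
J\beta(t^-)=U(t-s)\beta(s^+)+\sum_{s<u<t}U(t-u)\eta(u),\qquad0\le s<t<S.
\end{equation}
Indeed, the same identity for the columns of $Wa$ is immediate when $a$ is the restriction of one isometry to an interval. It extends to $a\in\mathfrak W$ by linearity and continuity.

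\subsection{Links}

Call $X_\gamma=[0,S_\gamma]$ the \emph{string} of $\gamma$, and let $X$ be the disjoint union of the strings over $\gamma\in\Sigma$. The coordinate $|x|$ of a point is its \emph{level}. A pair $(x,y)$ is a \emph{link} if $\Pi(x)\not\perp\Pi(y)$. A \emph{chain} is a finite sequence of successively linked points.

Since $\xi_\gamma(t)\perp\xi_{\gamma'}(s)$ for $t-s\notin\Lambda$, linked points satisfy $|y|\in\pm|x|+\Lambda$. Call $x$ \emph{generic} if $|x|\notin\frac12\Lambda$. Generic points are linked only to generic points, and endpoints of strings are not generic. Let $\Xi\subset X\times X$ be the closure of the set of generic links.

\begin{lemma}\label{lift}
Let $(x,y)$ be a generic link and $x'$ a generic point on the string of $x$. There is a link $(x',y')$ with $y'$ on the string of $y$ and $|y'-y|\le|x'-x|$.
\end{lemma}

\begin{proof}
Put $h=|x-x'|$. The closed span $\mathscr N$ of the spaces $U(r)\Pi(x')$, $|r|\le h$, is $J$-invariant. For $t$ between $x'$ and $x$, let $\epsilon(t)$ be the supremum of $\operatorname{dist}(U(r)v,\mathscr N)$ over unit vectors $v\in\Pi(t)$ and $|r|\le h-|t-x'|$. Either of $\beta(t^\pm)$, together with its image under $J$, is a basis of $\Pi(t)$ with uniformly bounded condition number. Thus \eqref{lev} gives
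\[
\epsilon(t)\le C\sum|\rho(u)|\,\epsilon(u),
\]
where $u$ runs strictly between $x'$ and $t$. Iteration yields $\epsilon\le(C\sum|\rho|)^n/n!$ for every $n$, so $\epsilon=0$. Hence $\Pi(x)\subset\mathscr N$, and $U(r)\Pi(x')\not\perp\Pi(y)$ for some $|r|\le h$. Apply \eqref{speed} on the string of $y$.
\end{proof}

Consequently, if one point of a generic chain is moved by at most $h$ to a generic position, the whole chain can follow, each point moving by at most $h$. We call this \emph{shifting} the chain.

\subsection{Propagation along lines}

Let $V=(B_\gamma^*B_{\gamma'})$ act in $L_2(X)$. Away from the right ends of the strings it is of class $\mathfrak W$, with entries $\langle\beta(\tilde x),\beta(\tilde y)\rangle$. A nonzero entry remains nonzero on a one-sided segment of its line.

To treat level $0$ like other levels, we sometimes double a string to $(-S,S)$, setting $\beta(-\tilde t)=-\beta(\tilde t)$ and $\rho(-t)=-\rho(t)$. For all interior points $x,y$ of the doubled strings, the matrix $v=V[x,y]$ satisfies $J_xv=vJ_y$. This has three consequences.
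\begin{itemize}
\item[(V1)] On one of the diagonals of $v$, both entries have modulus at least $c\|v\|$. The constant $0<c\le1$ is uniform on compact sets.
\item[(V2)] The two entries of either diagonal differ by at most $2(|\rho(x)|+|\rho(y)|)\|v\|$.
\item[(V3)] If one diagonal vanishes, the entries of the other are equal.
\end{itemize}
For (V1), note that $\sigma$ is bounded below on compact sets, so every row and column has norm comparable to $\|v\|$. For (V2), compare $v=J_xvJ_y$ with $J_0vJ_0$, where $J_0$ exchanges the two germs. In (V3) the remaining entries satisfy $a\sigma(y)=b\sigma(x)$ and $b\sigma(y)=a\sigma(x)$.

\begin{lemma}\label{ext}
Let $V(\tilde x,g\tilde x)\ne0$ and $y=gx$. Suppose that the closed $h$-neighborhoods of $x$ and $y$ lie inside the doubled strings. Then every germ $\tilde v$ with $|v-x|<h$ is joined to $g\tilde v$ by a chain of nonzero entries of $V$ within these neighborhoods.
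\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the product of the two neighborhoods. Measure distances along lines in the first coordinate. Call a line \emph{$r$-good at $p$} if every pair of germs on it at distance less than $r$ from $p$ is joined in the stated way.

1. Let $p',p''$ lie on a line $D$, on different sides of $p$, at distances $r',r''\ge0$ with $r'+r''>0$. Suppose that the entries on $D$ between them are nonzero, that some line is $(r-r')$-good at $p'$, and that some line is $(r-r'')$-good at $p''$. Then $D$ is $r$-good at $p$. Indeed, consider a pair on $D$ beyond $p'$. If the good line at $p'$ is $D$, the pair is joined. If it is the crossing line, the pair is joined whenever its mirror image in $p'$ is. The same holds at $p''$, and finitely many reflections bring the pair between $p'$ and $p''$.

2. Put $w(p)=\|V[p]\|$, $R=2(2/c)^4$ and $\varepsilon=c/(8R)$. Mark finitely many vertical and horizontal segments of $\mathcal Q$ so that $|\rho|$ sums to less than $\varepsilon$ over the unmarked coordinates. At each $p$ with $w(p)>0$, choose a \emph{main line} by (V1). Follow it in each direction to the first point $p'\ne p$ which is marked, or lies on $\partial\mathcal Q$, or has an entry of modulus at least $Rw(p)$ on the crossing line. There is a first such point, since only finitely many lines carry entries that large. Call the two points so obtained the \emph{successors} of $p$.

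Let $H$ be the supremum of the moduli of the entries on $(p,p')$. By (V2) their variation is at most $4\varepsilon\max(H,Rw(p))$. This forces $H\le Rw(p)$, so the variation is at most $cw(p)/2$. Hence these entries do not vanish, and $w(p')\ge cw(p)/2$. If $p'$ is interior and unmarked, then $w(p')\ge Rw(p)$.

3. We claim that the main line is $r$-good at $p$ whenever the square of half-side $r$ centered at $p$ lies in $\mathcal Q$. Otherwise step~1 produces an infinite sequence of successors of finite total length. Each point occurs in it finitely often. After erasing loops, we have a convergent sequence of distinct successors. Its tail meets at most one vertical and one horizontal marked segment. A step of slope $\pm1$ between these segments preserves the distance to their intersection, so at most four consecutive points are marked. From one unmarked point to the next, $w$ therefore grows by a factor of at least $R(c/2)^4=2$. This is impossible, since $w$ is bounded.

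For the line of $g$, apply step~1 with $p''=p=(x,y)$ and with $p'$ a nearby point in the direction of the given entry.
\end{proof}

A limit of links need not be a link, because the entries may tend to zero. The next lemma excludes this in the one situation where it matters.

\begin{lemma}\label{edge}
Let $d\ge2$, and let $(z,f)\in\Xi$, where $z$ and $f$ are interior points of different strings. Suppose that near $(z,f)$ there are no generic links $(x,y)$ with $y<f-|x-z|$. Then $V(\tilde z,f^-)\ne0$ for some germ $\tilde z$ at $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lift}, for every small $h>0$ one of the points $(z\pm h,f-h)$ belongs to $\Xi$. As $\Xi$ is closed, it contains a segment of one side $D$ of the empty angle. Write $D$ as $y=\ell(x)$.

Suppose that the entry on $D$ at $(z,f)$ is zero. At every other point of $D$, the entry directed into the angle vanishes. By (V1) and (V2), each jump along $D$ is at most $C(|\rho(x)|+|\rho(y)|)$ times the smaller one-sided modulus. The iteration used in Lemma~\ref{lift} shows that all entries on $D$ vanish.

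Choose $I=(x_1,x_2)$ over which $D\subset\Xi$, and $y_1<\inf\ell(I)$, so that there are no links with $x\in I$ and $y_1<y<\ell(x)$. Primes will refer to the string of $f$, cut at a level between $f$ and its right end. There are step operators $\varphi\ne0$ and $\psi$, from $L_2$ of a short interval $I_0$ to $L_2(0,x_2)$ and $L_2(0,y_1)$, such that
\begin{equation}\label{ore}
\chi_{(0,x_1)}K\varphi=0,\qquad\chi_{(0,y_1)}W'^*(W\varphi-W'\psi)=0.
\end{equation}
To see this, first seek a single column, supported on one orbit of germs under the maps $t\mapsto\pm t+\lambda$. Bound all but one of the integer coordinates of $\lambda$ by $n$. By Weyl's equidistribution theorem there are $(c_0+o(1))(x_2+y_1)n^{d-1}$ unknowns and at most $(c_0+o(1))(x_1+y_1)n^{d-1}$ equations, with $c_0>0$. So a nonzero finitely supported solution exists, and $\varphi\ne0$ because $K'$ is invertible. The same coefficients solve \eqref{ore} on a short interval.

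Put $\Phi=B^*W\varphi=A^{-1}\varphi=A^*K\varphi$. Its range lies in $L_2(I)$. By triangularity each column has a highest and a lowest nonzero entry, situated where those of $\varphi$ and $K\varphi$ are, respectively. After shrinking $I_0$, both positions are isometric functions of $u\in I_0$. Let $g(u)$ be the one at which $\ell$ is smaller.

The operator $\Psi=A'^*W'^*(W\varphi-W'\psi)$ vanishes below level $y_1$ and equals $V\Phi$ above it. Since the entries on $D$ vanish, its column $u$ vanishes up to and including level $\ell g(u)$ whenever $g(u)$ is generic. But $\Psi$ is a lower triangular operator with nonzero diagonal times a step operator. So its column is zero or has a lowest nonzero entry, whose position is piecewise isometric in $u$. We can therefore shrink $I_0$ about a point with generic $g(u)$ so that
\[
0=\chi_{\ell g(I_0)}\Psi=\bigl(\chi_{\ell g(I_0)}V\chi_{g(I_0)}\bigr)\bigl(\chi_{g(I_0)}\Phi\bigr).
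\]
By \eqref{small}, the last factor is close to a nonzero multiple of a unitary operator from $L_2(I_0)$ to $L_2(g(I_0))$, and so is invertible. Thus $V$ vanishes on a square whose diagonal lies in $\Xi$, a contradiction.
\end{proof}

\section{Partition of the strings}\label{part}

\subsection{The function $\theta$}

Two generic points are \emph{$T$-equivalent} if they are joined by a chain with all levels less than $T$. Let $n_T(x)$ be the size of the class of $x$, with $n_T(x)=0$ for $|x|\ge T$. For every $x\in X$ put
\[
\theta(x)=\inf\{T\mid n_T\text{ is unbounded in every neighborhood of }x\}\in[\,|x|,\infty].
\]

\begin{lemma}\label{spread}
If $T'>\theta(x)+h$, then the $T'$-class of any generic point of the open $h$-neighborhood of $x$ is dense in this neighborhood.
\end{lemma}

\begin{proof}
Choose $T$ with $\theta(x)<T<T'-h$, generic points $v,w$ of the neighborhood, and a small $\varepsilon>0$. Some generic point within $\varepsilon$ of $x$ is $T$-equivalent to three points $y_1<y_2<y_3$ of one string with $y_3-y_1<\varepsilon$. By shifting, $v$ is $(T+h)$-equivalent to a point $v_1$ with $|v_1-y_2|<h$.

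If $v_1>y_3$, shift a chain from $y_3$ to $y_2$ so that it starts at $v_1$. Its end is closer to $y_2$ than $v_1$ is by at least $y_3-y_2$. If $v_1<y_1$, use $y_1$ instead. Finitely many such steps, all at levels below $T+h$, lead to a point $v'\in[y_1,y_3]$. Obtain $w'$ from $w$ in the same way, and shift the chain from $w'$ to $w$ so that it starts at $v'$. Then $v$ is $(T+h+\varepsilon)$-equivalent to a point within $\varepsilon$ of $w$.
\end{proof}

It follows that on each string $\theta$ is either $1$-Lipschitz or identically infinite. It also follows that $n_T(x)=\infty$ for generic $x$ with $\theta(x)<T$. Hence, for the ends of a generic chain with levels at most $t$,
\begin{equation}\label{theta}
\theta(x)\le\max(\theta(y),t).
\end{equation}
By continuity this holds for $(x,y)\in\Xi$, with $t=\max(|x|,|y|)$.

\begin{lemma}\label{cross}
Let $(x_0,y_0)\in\Xi$ and $\max(|x_0|,|y_0|)<\min(\theta(x_0),\theta(y_0))$. Near $(x_0,y_0)$ the entries of $V$ vanish off the two lines through this point, and are constant on each half-line.
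\end{lemma}

\begin{proof}
Generic points near $x_0$ have a bounded number of links to points near $y_0$. By Lemma~\ref{lift}, the set $\{y\mid(x_0,y)\in\Xi\}$ is then finite near $y_0$, so $y_0$ is isolated in it. Take a generic link $(x,y)$ close to $(x_0,y_0)$ and shift $x$ towards $x_0$. In the limit $y$ must move to $y_0$, so $|y-y_0|\le|x-x_0|$. By symmetry equality holds. By (V3) the entries have no jumps on the open half-lines, and so are constant there.
\end{proof}

\subsection{Finite partition}

On a string, $\theta(x)-|x|$ is nonnegative and nonincreasing. If it has a zero, call the level of its first zero an \emph{exceptional time}. There are at most $N$ exceptional times. For commensurable lengths $\theta\equiv\infty$, and there are none.

From now on $T$ is not exceptional. Then there is $\delta>0$ such that every string which has points with $\bigl||x|-T\bigr|\le2\delta$ is of one of two kinds: either $\theta(x)=|x|$ at all these points (the \emph{first kind}), or $\theta(x)>T+2\delta$ at all of them. Put
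\[
M=\{\theta<T\},\qquad Z=\{\theta=T,\ |x|<T\},\qquad Y=\{\theta>T,\ |x|<T\}.
\]
By \eqref{theta}, each $T$-class lies in one of these sets.

\begin{lemma}\label{finite}
The set $Z$ is finite. The set $M$ splits into $\nu\le N$ finite unions of intervals $M_1,\dots,M_\nu$, and every $T$-class meeting $M_j$ is a dense subset of $M_j$. On $Y$ the function $n_T$ is bounded, and $\chi_YV\chi_Y$ is a step operator.
\end{lemma}

\begin{proof}
Let $\theta(x)=T$, and let $v$ be generic and within a small $\varepsilon$ of $x$. Then $n_{T+2\varepsilon}(v)=\infty$ and $n_{T-\delta}(v)<\infty$. So there is a chain from $v$, with levels below $T+2\varepsilon$, in which the last point $y$, and no other, has level at least $T-\delta$. By \eqref{theta}, the string of $y$ is of the first kind. Shift $y$ to within $\varepsilon$ of level $T-\delta/2$. Then $v$ moves by at most $\delta/2+3\varepsilon$, to a point where $\theta\le T-\delta/2+3\varepsilon$. In the limit we get $x'$ with $|x'-x|\le\delta/2$ and $\theta(x')\le T-\delta/2$. By the Lipschitz property, $x$ is an endpoint of an interval of length $\delta/2$ in $M$. There can be only finitely many such $x$. In particular, $M$ and $Y$ are finite unions of intervals.

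By Lemma~\ref{spread}, a class is dense in every component of $M$ that it meets. Links persist on segments, so if one class meets two components, then so does every class meeting either of them. This defines the $M_j$. If $M_j$ stays below level $T-\delta$, then $\theta\le T-\delta$ on it; it is then open and closed, and contains a whole string. Otherwise it contains the interval $[T-\delta,T)$ of a string of the first kind. Each string serves at most one $j$, so $\nu\le N$.

A class in $Y$ either meets the compact set $\{\theta\ge T+2\delta\}$, on which $n_T$ is bounded, or stays below level $T-\delta$. In the second case use the boundedness of $n_{T-\delta}$ on the compact set $\{\theta\ge T\}$.

Finally, $\theta(x)>|x|$ on $\overline Y$, and \eqref{theta} gives $\theta(x)=\theta(y)$ for $(x,y)\in\Xi\cap(\overline Y\times\overline Y)$. Lemma~\ref{cross} and compactness prove the last assertion.
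\end{proof}

\section{Algebra of eikonals}

\subsection{Definitions and general facts}

Restrict $V$ to $X^T=\{|x|\le T\}$. Two germs of $X^T$ are \emph{equivalent} if they are joined by a chain of nonzero entries. Let $B\colon L_2(X^T)\to\mathscr H$ be the row of the $B_\gamma$, so that $V=B^*B$, and put
\[
\Lk=\vee\{V,\,C(X^T)\}.
\]
Let $\tau_\gamma$ equal $|x|+1$ on the string of $\gamma$ and $0$ on the others. By Theorem~\ref{t1}, $E^T_\gamma=B\tau_\gamma B^*$, and $\E$ is generated by the operators $BfB^*$ with $f\in C(X^T)$. Thus $\E=\overline{B\Lk B^*}$. The polar decomposition of $B$ gives
\begin{equation}\label{her}
\E\cong\overline{V\Lk V},\qquad E^T_\gamma\mapsto V^{1/2}\tau_\gamma V^{1/2}.
\end{equation}
This hereditary subalgebra is full in $\Lk$, because the diagonal blocks $B_\gamma^*B_\gamma$ of $V$ are identity operators.

\begin{lemma}\label{local}
Let $X'$ be a finite union of segments, and let $\mathfrak B\subset\mathfrak R$ be a $C^*$-algebra in $L_2(X')$ containing $C(X')$. An operator $a\in\mathfrak R$ in $L_2(X')$ belongs to $\mathfrak B$ if and only if
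\[
a[x,y]\in\mathfrak B[x,y]:=\{b[x,y]\mid b\in\mathfrak B\}\quad\text{for all }x,y\in X'.
\]
Moreover, $\mathfrak B[x,y]\,\mathfrak B[y,z]\subset\mathfrak B[x,z]$.
\end{lemma}

\begin{proof}
For the last assertion, insert between two factors a continuous function which equals $1$ at $y$ and whose support shrinks to $y$.

Suppose that $a$ satisfies the condition. For a compactly supported continuous $\psi\ge0$ with $\|\psi\|_2=1$, put $\mu(t)=\int\psi(t+u)\psi(u)\,du$. The maps
\[
b\mapsto\int\psi(u+\cdot)\,b\,\psi(u\pm\cdot)\,du
\]
are contractions, preserve $\mathfrak B$, and multiply entries by $\mu(x\mp y)$. So the multiplier $\mathcal M$ of entries by $1-(1-\mu(x-y))(1-\mu(x+y))$ preserves $\mathfrak B$ and has norm at most $3$.

Take a step operator $a_0$ with $\|a-a_0\|<\varepsilon$. Choose a finite set $\mathcal F\subset\R$ almost invariant under translation by the constants $c$ of its lines $x\pm y=c$. Let $\psi$ consist of equal bumps of width $h$ at the points of $\mathcal F$. Then $\mu(c)\ge|\mathcal F\cap(\mathcal F+c)|/|\mathcal F|$. Thus we can arrange that $\|\mathcal Ma_0-a_0\|<\varepsilon$, and hence $\|\mathcal Ma-a\|<5\varepsilon$, for all small $h$. The multiplier is supported within $h$ of $n$ lines, where $n$ does not depend on $h$.

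Let $\{\phi_i\}$ be the piecewise linear partition of unity with step $h$. By \eqref{small} and compactness, for small $h$ there are $b_{ik}\in\mathfrak B$ with $\|\phi_i(a-b_{ik})\phi_k\|\le\varepsilon/n$. The nonzero terms of $\sum_{i,k}\mathcal M(\phi_i(a-b_{ik})\phi_k)$ fall into $O(n)$ groups, each with disjoint row supports and disjoint column supports. This sum therefore has norm $O(\varepsilon)$, and $\operatorname{dist}(a,\mathfrak B)=O(\varepsilon)$.
\end{proof}

\subsection{Independence of blocks}

\begin{lemma}\label{split}
Each $\chi_{M_j}$ is a central projector of $\Lk$. Hence $\Lk=\Lk_Y\oplus\Lk_1\oplus\dots\oplus\Lk_\nu$, where the summands act in $L_2(Y)$ and $L_2(M_j)$.
\end{lemma}

\begin{proof}
Links below level $T$ do not leave $M_j$, so $\chi_{M_j}$ commutes with $\Lk$. We apply Lemma~\ref{local} to $\mathfrak B=\Lk\cap\mathfrak R$. It suffices to find a diagonal matrix of rank one in $\mathfrak B[x,x]$ at every interior point $x$ of $X^T$ which has exactly one side in $M_j$. Such a point lies in $Z$, and its germs are inequivalent. Say that $x^+$ lies in $M_j$.

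Let $Z_0$ consist of the points of the germs joined to $x^+$ by nonzero entries between points of $Z$. If $z\in Z_0$, $(z,y)\in\Xi$ and $|y|\le T$, then $\theta(y)=T$ by \eqref{theta}. If all such $y$ belonged to $Z$, Lemma~\ref{cross} would show that generic points just to the right of $x$ have finite classes. Hence there is $(z,f)\in\Xi$ with $z\in Z_0$ and $|f|=\theta(f)=T$. The string of $f$ is of the first kind.

Neither $f$ nor a point of $Z_0$ is an endpoint of a string. Otherwise, by shifting, the generic points on both sides of $x$ would be $T$-equivalent to points near that endpoint, and these lie in one component of $M$.

For a generic link $(v,y)$ near $(z,f)$, relation \eqref{theta} gives $|y|\ge\theta(v)\ge T-|v-z|$. Since $M\ne\varnothing$, we have $d\ge2$, and Lemma~\ref{edge} applies. In $X^T$ the point $f$ has only the germ $f^-$, so $V[z,f]$ is a nonzero column.

Consider a chain from $x$ to $z$ in $Z_0$. If the two germs at one of its points were equivalent, (V1) would carry this equivalence back to $x$. Therefore the column $V[z,f]$ has exactly one nonzero entry, and by (V3) the matrices along the chain are multiples of permutation matrices. The product of the matrices along $x,\dots,z,f,z,\dots,x$ is diagonal and has rank one.
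\end{proof}

\subsection{Standard blocks}

\begin{lemma}\label{std}
The algebra $\overline{V\Lk_YV}$ is a finite direct sum of standard algebras $\dot C([0,\zeta_l];\mathbb M^{\varkappa_l})$. In the $l$th block the eikonal of $\gamma$ is $\sum_k\tau^k_{\gamma l}P^k_{\gamma l}$. The $\tau^k_{\gamma l}$ are linear functions of slope $\pm1$, whose ranges for fixed $\gamma$ have disjoint interiors. The $P^k_{\gamma l}$ are constant one-dimensional projectors, mutually orthogonal for fixed $\gamma$, and together they generate $\mathbb M^{\varkappa_l}$.
\end{lemma}

\begin{proof}
Call an interior point of $Y$ \emph{regular} if its germs are inequivalent and neither is equivalent to a germ at an endpoint of $Y$. By Lemma~\ref{finite}, equivalent germs of $Y$ are joined by chains of bounded length, composed of finitely many isometries. So all but finitely many points are regular, and the regular points form finitely many open \emph{cells}.

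By (V1) and (V3), regular points are linked only to regular points, and the entries have no jumps there. Thus a nonzero entry is constant over a whole cell, and its isometry maps this cell onto a cell. A chain cannot reflect a cell in itself, since the midpoint is regular. The cells therefore form families. The $l$th family consists of $m_l$ cells with a common parameter in $(0,\zeta_l)$, and on it $V$ is a constant matrix $V_l$ with connected graph. The germs at either end of a family form one equivalence class. Let $\mathbb M_l^-$ and $\mathbb M_l^+$ be the images of $\Lk_Y$ on these two classes.

If an irregular point $x$ has two inequivalent germs, take a shortest chain from one of them to an endpoint of $Y$. As in Lemma~\ref{split}, the product along this chain and back is a diagonal matrix of rank one in $\Lk_Y[x,x]$. Thus at irregular points the spaces $\Lk_Y[x,y]$ split according to the classes of germs. At equivalent regular points they consist of the multiples of one permutation matrix. Lemma~\ref{local} now gives
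\[
\Lk_Y=\bigoplus_l\bigl\{a\in C([0,\zeta_l];\mathbb M^{m_l})\bigm|a(0)\in\mathbb M_l^-,\ a(\zeta_l)\in\mathbb M_l^+\bigr\}.
\]
Passing to $\overline{V\Lk_YV}$ compresses each summand to the range of $V_l$, which gives a standard algebra with $\varkappa_l=\operatorname{rank}V_l$. By \eqref{her}, the $P^k_{\gamma l}$ project onto the columns of $V_l^{1/2}$, and the $\tau^k_{\gamma l}$ are the restrictions of $\tau_\gamma$ to the cells. These columns have Gram matrix $V_l$, which gives the remaining assertions.
\end{proof}

\subsection{Irreducible blocks}

Put $\mathfrak A_j=\overline{B\Lk_jB^*}$ and $\mathscr H_j=\overline{BL_2(M_j)}$. The spaces $\mathscr H_j$ are mutually orthogonal.

\begin{lemma}\label{irr}
The algebra $\mathfrak A_j$ acts irreducibly in $\mathscr H_j$ and is not of type~I.
\end{lemma}

\begin{proof}
Both properties pass to full hereditary subalgebras, so we prove them for $\Lk_j$.

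1. The algebra $\Lk_j\cap\mathfrak R$ acts irreducibly in $\ell_2$ of the class of a generic germ, since functions separate its points and entries of $V$ connect them. A nonzero positive element of the image has a positive diagonal entry. As the class is dense, infinitely many diagonal entries are then bounded below. Hence the image contains no nonzero compact operator, and this algebra is not of type~I. Subalgebras of type~I algebras are of type~I \cite[\S IV.1]{Bl}, so neither is $\Lk_j$.

2. A projector commuting with $\Lk_j$ is the indicator of a set $\mathcal A\subset M_j$. Locally, the kernel of $V$ is a sum of mutually singular measures on lines. Therefore commutation holds line by line, and $\mathcal A$ is a union of classes up to a null set. Suppose that $\mathcal A$ is nontrivial. Take generic density points $x$ of $M_j\setminus\mathcal A$ and $y$ of $\mathcal A$, and let $\varepsilon_n\to0$. By Lemmas~\ref{spread} and~\ref{finite} there are chains from $x$ to points $y_n=y+o(\varepsilon_n)$, with all levels below a fixed $T'<T$.

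Take limits along a free ultrafilter. Let $O(z,r)$ denote the $r$-neighborhood of $z$. For a sequence of points $(z_n)$ put
\[
\phi(z_n)=\sup\{r\ge0\mid\operatorname{mes}(\mathcal A\cap O(z_n,r\varepsilon_n))=o(\varepsilon_n)\}.
\]
Then $\phi(x)=\infty$ and $\phi(y_n)=0$. The \emph{depth} of a point is its distance to the right end of its string. By Lemma~\ref{ext}, $\min(\phi,c)$ is preserved along chains all of whose points have depth at least $c\varepsilon_n$.

3. Across a single generic link $(z_n,w_n)$, $\phi$ is preserved at any depth. Indeed, let $r<\phi(z_n)$ and let $\alpha>0$ be small. Take a generic $w'\in O(w_n,(r-3\alpha)\varepsilon_n)$ of depth greater than $3\alpha\varepsilon_n$, and shift the link to $(z',w')$. If $z'$ has depth greater than $\alpha\varepsilon_n$, apply Lemma~\ref{ext} with this radius. Otherwise shift $z'$ to a generic point of depth $h\in(\alpha\varepsilon_n,1.1\alpha\varepsilon_n)$, which moves $w'$ by less than $h$, and apply Lemma~\ref{ext} with all radii below $h$. In both cases $w'$ lies in an interval of length at least $2\alpha\varepsilon_n$ that is isometrically equivalent to a part of $O(z_n,r\varepsilon_n)$, in the doubled strings. A subcover of multiplicity two has $O(r/\alpha)$ members. So the measure of $\mathcal A\cap O(w_n,r\varepsilon_n)$ is at most $C\alpha\varepsilon_n+o(\varepsilon_n)$. Letting $\alpha\to0$ gives $\phi(w_n)\ge r$.

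4. Choose $c>0$ so that $\phi(b)\ge2c$ for every right end $b$ with $\phi(b)>0$. Follow the chains from $x$ to the first point of depth less than $c\varepsilon_n$, if there is one, and let $b$ be the nearby end. By steps 2 and~3, $\phi\ge c$ at this point. Then $\phi(b)\ge c$, and so $\phi(b)\ge2c$. Consequently $\phi\ge c$ at the \emph{last} point of the chain within $c\varepsilon_n$ of $b$. Continue from there. After at most $N$ such steps we obtain $\phi(y_n)\ge c$, a contradiction.
\end{proof}

We now define the counterpart of a standard algebra for these blocks. Let $G$ be a finitely generated group of isometries of $\R$ with dense orbits, and let $\mathbf I$ be the disjoint union of bounded intervals $I_1,\dots,I_n\subset\R$. Let $F$ consist of the orbits of their endpoints and of the centers of the reflections in $G$; these are finitely many orbits. Let $\R_F$ be the line with each point of $F$ split into its two germs. Put
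\[
C(G;\mathbf I)=p\,\bigl(\mathbb M^n\otimes(C_0(\R_F)\rtimes G)\bigr)\,p,\qquad p=\operatorname{diag}(\chi_{I_k}).
\]
The action is free and minimal, so this algebra is simple. It is realized in $L_2(\mathbf I)$ as the closure of the step operators with isometries in $G$ and jumps in $F$. Let $\pi_F$ be its representation on the germs of $\mathbf I$ over $F$. For a von Neumann algebra $\mathbb M$ in that space, put
\[
\dot C(G;\mathbf I)=\{a\in C(G;\mathbf I)\mid\pi_F(a)\in\mathbb M\}.
\]
The orbits in $F$ play the role of the ends of a segment.

\begin{lemma}\label{model}
Let $T<\min S_\gamma$. The components of $M_j$ can be identified isometrically with intervals of $\R$ so that $\Lk_j=\dot C(G_j;M_j)$, where the translations of $G_j$ form a dense subgroup of $\R$ contained in $\Lambda$.
\end{lemma}

\begin{proof}
Call $\lambda$ a \emph{period} of an interval if $\tilde v$ is equivalent to $\tilde v+\lambda$ whenever both lie inside it. Near $x\in M_j$ the classes are dense already at some time $T'<T$. Among three close equivalent generic points, two are related by a translation. Lemma~\ref{ext}, applied to each link of a chain, extends this translation to a neighborhood of fixed size. So some neighborhood of $x$ has arbitrarily small nonzero periods.

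In an interval with arbitrarily small periods, any translation realizing an equivalence on a subinterval is a period: one moves $v$ and $v+\lambda$ together by a small period. Hence small periods pass between overlapping neighborhoods and become periods of whole components. They also pass between components through links. Since $\Lambda$ is finitely generated, there are two incommensurable common periods, each shorter than half of every component. They generate a dense group $\Lambda_0$. Steps of this size can be ordered so as to stay in an interval, so germs of one component that differ by an element of $\Lambda_0$ are equivalent.

For components $I,I'$, let $G(I,I')$ consist of the isometries $g+\lambda$, where $\lambda\in\Lambda_0$ and $g$ realizes an equivalence from a subinterval of $I$ into $I'$. By the density of $\Lambda_0$, each of them realizes an equivalence wherever it maps $I$ into $I'$, and these sets are closed under composition and inversion. Move each component $I$ by an element of $G(I,I_1)$. Then equivalence of interior germs becomes the orbit relation of $G_j=G(I_1,I_1)$.

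Two lines of $G_j$ can cross only over $F$. By (V3), all jumps of $V$ lie in $F$, and so $\Lk_j\subset C(G_j;M_j)$. Let $x\notin F$. If $y$ lies in the orbit of $x$, the $[x,y]$-spaces of both algebras are the multiples of one permutation matrix. For other $y$ both are zero. Put $\mathbb M=\pi_F(\Lk_j)''$. If $\pi_F(a)\in\mathbb M$, then for $x,y\in F$ the matrix $a[x,y]$ lies in the closure of the finite-dimensional space $\Lk_j[x,y]$, and hence in this space. Lemma~\ref{local} completes the proof.
\end{proof}

\subsection{Canonical form}

\begin{theorem}\label{t2}
Let $\Omega$ be a compact connected metric graph with arbitrary edge lengths, and let $\Sigma$ consist of $N$ boundary vertices. For all $T>0$ with at most $N$ exceptions, $\E$ has the form \eqref{main}, with the following properties.
\begin{enumerate}
\item In the standard blocks the eikonals are $\sum_k\tau^k_{\gamma l}P^k_{\gamma l}$, as described in Lemma~\ref{std}.
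\item The blocks $\mathfrak A_j$ act irreducibly in mutually orthogonal subspaces of $\mathscr H$ and are not of type~I.
\item If $T<\min S_\gamma$, then $\mathfrak A_j$ is isomorphic to the full hereditary subalgebra $\overline{V_j\,\dot C(G_j;M_j)\,V_j}$, where $V_j=V\chi_{M_j}$. The eikonal of $\gamma$ corresponds to $V_j^{1/2}\tau_\gamma V_j^{1/2}$.
\item For every $T\ge\max S_\gamma$, in particular for $T\ge|\Omega|$, the algebra is the same and has exactly one summand.
\end{enumerate}
For commensurable lengths there are no exceptions, and $\nu=0$.
\end{theorem}

\begin{proof}
The decomposition and assertions 1--3 follow from \eqref{her} and Lemmas \ref{finite} and \ref{split}--\ref{model}. For commensurable lengths $\theta\equiv\infty$.

By Theorem~\ref{t1} the algebra does not depend on $T\ge\max S_\gamma$. So for assertion~4 we may take $T$ larger than all $S_\gamma$ and all finite values of $\theta$. Any two strings have a generic link, since the first impulse from $\gamma$ reaches $\gamma'$ with nonzero amplitude, and hence $W_{\gamma'}^*W_\gamma\ne0$. By \eqref{theta}, $\theta$ is finite everywhere or nowhere. In the first case $X=M_1$. In the second case $X=Y$. The common point of two adjacent cells then has equivalent germs or is joined to an endpoint of a string. In the latter case, shifting joins both cells to the cell at that endpoint. Thus adjacent cells belong to the same family, and there is only one family.
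\end{proof}

\subsubsection*{Comments}

The new blocks do occur. Take a star with three edges of lengths $a,b,c$, controlled from the ends of the first two. Let $a/b$ be irrational and $5(a+b)<T<c$, so that $T<\min S_\gamma$. Let $e_1,e_2,e_3$ be the germs at the center. Then $\beta_1(a^-)=e_1$ and $\beta_1(a^+)=(e_2+e_3)/\sqrt2$, and similarly for the second string. Hence
\[
V[a,b]=\begin{pmatrix}0&1/\sqrt2\\1/\sqrt2&1/2\end{pmatrix}.
\]
By Lemma~\ref{ext}, the point $a+u$ of the first doubled string is equivalent to the points $b\pm u$ of the second, for $|u|<4(a+b)$. Combine this with the reflections at level $0$. On the first string, $t$ is then equivalent to $t+2a$ for $0<t<2b$, and to $t-2b$ for $2b<t<2a+2b$. These maps form an irrational rotation, so $M\ne\varnothing$. Thus $\nu\ge1$ for every nonexceptional $T$ in this range, and $\E$ is not a sum of standard algebras.

Two questions remain open. At an exceptional time $T<\min S_\gamma$, formula \eqref{her} and Lemma~\ref{local} still describe the algebra, but we have not proved that the number of blocks is finite. For $T\ge\min S_\gamma$, the decomposition and the irreducibility of the $\mathfrak A_j$ are established at all nonexceptional times, but we have no crossed product model for these blocks.

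\end{document}
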